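\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}

\title{Polynomial Delay and Its Limits for Maximal Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao [ESA 2023] showed that maximal induced subgraphs, connected or not, can be enumerated in incremental polynomial time for several subclasses of chordal graphs and for every class with finitely many forbidden induced subgraphs. We study when polynomial delay is possible. We obtain it for every class of bounded clique-width that is defined by forbidding finitely many connected graphs, with or without all holes. This covers block graphs, 3-leaf powers, and basic 4-leaf powers. In the other direction, we construct a finite set of forbidden induced subgraphs for which polynomial delay would refute the strong exponential time hypothesis. Under the same hypothesis we settle the underlying hypergraph problem: for every $r\ge3$, the optimal exponent of the number of solutions in enumerating the minimal transversals of hypergraphs of rank $r$ is $r-1$. The best previous lower bound was $\lfloor r/2\rfloor$ [Mary, 2026], which left polynomial delay open for rank three.
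\end{abstract}

\section{Introduction}

Let $\cP$ be a hereditary graph class. In the \emph{maximal induced $\cP$ subgraphs} problem we are given a graph $G$ and must list the inclusion-wise maximal vertex sets that induce graphs in $\cP$. Its \emph{connected variation} asks for the maximal sets that induce connected graphs in $\cP$. We write $n$ for the number of vertices and $N$ for the number of solutions. An algorithm runs in \emph{incremental polynomial time} if it produces the first $s$ solutions in time polynomial in $n$ and $s$. It has \emph{polynomial delay} if it waits only $n^{O(1)}$ steps before each output and before halting~\cite{jyp}; its total time is then $Nn^{O(1)}$.

The main theorem of Cao~\cite[Theorem 1.1]{cao} consists of two lists of classes. For the first, both variations are solved with polynomial delay. For the second, they are solved in incremental polynomial time. The second list comprises unit interval graphs, block graphs, 3-leaf powers, basic 4-leaf powers, wheel-free graphs, and all classes with finitely many forbidden induced subgraphs. Conte et al.~\cite{proximity} achieved polynomial delay for unit interval graphs. We decide the question for all remaining entries except wheel-free graphs. Lower bounds assume the strong exponential time hypothesis (SETH).

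\begin{theorem}\label{thm:main}
Both variations admit polynomial delay for block graphs, 3-leaf powers, and basic 4-leaf powers.

Under SETH, there is a class with finitely many forbidden induced subgraphs for which neither variation admits polynomial delay.
\end{theorem}

\paragraph{One successor function for many classes.}
Polynomial-delay algorithms in this area usually traverse a digraph on the solutions, whose arcs are designed separately for each class~\cite{ss,cu,proximity,brosse,cao}. We give a single design that works under a structural hypothesis.

\begin{theorem}\label{thm:cw}
Let $\cF$ be a finite set of graphs, and let $\cP$ be either the class of $\cF$-free graphs or the class of $\cF$-free chordal graphs. If $\cP$ has bounded clique-width, then the maximal induced $\cP$ subgraphs problem can be solved with polynomial delay. So can its connected variation, if every graph in $\cF$ is connected.
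\end{theorem}

To insert a vertex into a solution, we guess a constant number of vertices and filter the solution according to adjacency to them. In the chordal case we may also delete a constant number of minimal separators. The proof shows that every target set has a vertex that can be inserted last in this way.

Block graphs are the diamond-free chordal graphs. The 3-leaf powers~\cite{dom} and the basic 4-leaf powers~\cite{bls} are likewise the chordal graphs that avoid finitely many connected graphs. All three classes have bounded clique-width~\cite{gr,gw}, so the first half of Theorem~\ref{thm:main} follows. Theorem~\ref{thm:cw} also applies to ptolemaic graphs, and it contains the known results for forests~\cite{ss,cu}, trivially perfect graphs~\cite{cao}, and cographs~\cite{brosse}. The algorithm uses exponential space, and the degree of its delay is a large constant depending on $\cP$.

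\paragraph{The exponent for hypergraphs.}
If the graphs in $\cF$ have at most $r$ vertices, then the maximal $\cF$-free sets are the maximal independent sets of a hypergraph of rank at most $r$, that is, the complements of its minimal transversals. These can be enumerated in incremental polynomial time~\cite{eg}. Building on a reduction of Kobayashi, Kurita, and Wasa~\cite{kkw}, Mary~\cite{mary} recently proved that under SETH the exponent of $N$ in the total time is at least $\lfloor r/2\rfloor$. This excludes polynomial delay for $r\ge4$, and he left $r=3$ open. We determine the exponent for every rank.

\begin{theorem}\label{thm:rank}
Let $r\ge3$. The maximal independent sets of a hypergraph of rank at most $r$ can be enumerated in total time $N^{r-1}n^{O(1)}$. Under SETH, they cannot be enumerated in total time $N^{r-1-\varepsilon}n^{O(1)}$ for any $\varepsilon>0$. In particular, polynomial delay is impossible for rank three.
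\end{theorem}

The upper bound is a standard recursion; the lower bound is new. From~\cite{kkw} we take the idea of encoding blocks of variables as polynomials, so that the uninformative solutions are described by their values at one point. We let each block use its own evaluation point. A conflict can then be certified inside one block, with one additional vertex for each root of a polynomial.

\paragraph{From hypergraphs to graphs.}
A hypergraph lower bound does not by itself apply to any graph class. In a graph, whether a set is forbidden is determined by its pairs. Auxiliary vertices can supply more information, but a solution may omit them, and the resulting new solutions can destroy the bound on $N$. We overcome this with a construction in which every omission reduces the number of possible solutions exponentially. The following is the precise form of the second half of Theorem~\ref{thm:main}.

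\begin{theorem}\label{thm:finite}
There is a finite set $\cF$ of connected graphs such that, under SETH, neither the maximal induced $\cF$-free subgraphs problem nor its connected variation can be solved in total time $N^{1.007}n^{O(1)}$.
\end{theorem}

\paragraph{What remains open.}
The set $\cF$ in Theorem~\ref{thm:finite} is explicit but its graphs are large, and we do not know whether the exponent can be made arbitrarily large by varying $\cF$. We have not settled wheel-free graphs. Nor do we have a dichotomy for a single forbidden graph $H$. There, Theorem~\ref{thm:cw} applies exactly when $H$ is an induced subgraph of the four-vertex path~\cite{djp}, and the triangle is the smallest open case.

\paragraph{Related work.}
Reducing enumeration to the insertion of one element into a solution goes back to Lawler et al.~\cite{llr}, and was developed for graph classes by Cohen et al.~\cite{cks}. Conte and Uno~\cite{cu} showed that it suffices to preserve suitable prefixes of a target solution; Lemma~\ref{lem:map} is a form of their method. The marking of representatives in Lemma~\ref{lem:mark} is familiar from kernelization. Capelli and Strozecki~\cite{cs} conditionally separated polynomial delay from incremental polynomial time using padded satisfiability problems, and Mary~\cite{mary} did so using hypergraph transversals. We know of no earlier separation by a maximal induced subgraphs problem.

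\paragraph{Outline.}
Section~\ref{sec:prelim} sets up the tools for both directions. Section~\ref{sec:delay} proves Theorem~\ref{thm:cw}. Section~\ref{sec:lower}, which is independent of it, proves Theorems~\ref{thm:rank} and~\ref{thm:finite}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$. A \emph{$\cP$ set} is a vertex set inducing a graph in $\cP$. A graph is \emph{$\cF$-free} if no induced subgraph is isomorphic to a member of $\cF$. A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. The empty set counts as a clique. The \emph{rank} of a hypergraph is the largest size of an edge, and a vertex set is \emph{independent} if it contains no edge.

We use two standard facts. The first is read off from the expression that defines clique-width~\cite{co}; for the second see~\cite{bp}.

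\begin{proposition}\label{prop:cw}
If a graph has clique-width at most $p$, then its vertices are the leaves of a rooted binary tree with the following property. For the set $Z$ of leaves below any node, there are at most $p$ distinct sets $N(z)\setminus Z$ with $z\in Z$.
\end{proposition}

\begin{proposition}\label{prop:chordal}
A chordal graph on $n$ vertices has at most $n$ maximal cliques, and at most $n$ inclusion-wise minimal vertex sets separate any two given nonadjacent vertices. Both families can be listed in polynomial time.
\end{proposition}

\subsection{Solution maps}

A \emph{solution map} is a digraph on the solutions, given by a successor function. Call a vertex $x$ of a set $X$ \emph{removable} if $X-x$ is connected or empty. This notion concerns the connected variation; in the ordinary variation we regard all vertices as removable. Every nonempty (connected) set has a removable vertex.

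\begin{lemma}\label{lem:map}
Let $\cP$ be hereditary and recognizable in polynomial time. Suppose that, given a solution $S$ and a vertex $x\notin S$, we can list in polynomial time a family $\mathcal R(S,x)$ of $\cP$ sets with the following property. Every nonempty (connected) $\cP$ set $X$ has a removable vertex $x$ such that, for every solution $S$ with $X\setminus S=\{x\}$, some member of $\mathcal R(S,x)$ contains $X$. Then the maximal (connected) induced $\cP$ subgraphs problem can be solved with polynomial delay.
\end{lemma}
\begin{proof}
The successors of $S$ are obtained by greedily extending, for each $x\notin S$, each member of $\mathcal R(S,x)$ that contains $x$ to a solution. In the connected variation we extend its component containing $x$. Start from any solution. By induction on $|X|$, every (connected) $\cP$ set $X$ lies in a reachable solution: a reachable solution containing $X-x$ either contains $X$ or has a successor that does. Hence all solutions are reachable. A breadth-first search that stores the discovered solutions in a trie, and outputs each solution when expanding it, has polynomial delay.
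\end{proof}

\subsection{Reductions from satisfiability}\label{sec:sat}

SETH~\cite{ip} asserts that for every $\eta>0$ there is a $d$ such that the satisfiability of $d$-CNF formulas on $\nu$ variables cannot be decided in time $O(2^{(1-\eta)\nu})$.

Fix integers $K\ge d\ge3$, and let $\varphi$ be a $d$-CNF formula on $\nu$ variables. In our reductions, constants hidden by $O(\cdot)$ may depend on $d$ and $K$, and $\nu$ is assumed to be large. Split the variables into $K$ \emph{columns} of equal size. By adding $O(1)$ dummy variables, we can make this size divisible by any given constant.

A \emph{row} is a set of $d$ columns. Its \emph{row part} consists of the assignments to these columns that satisfy every clause whose variables all lie in them. Different row parts are regarded as disjoint, and together they have $O(2^{d\nu/K})$ members. Every clause lies in some row. Thus $\varphi$ is satisfiable if and only if we can pick one member of each row part so that they agree on shared columns.

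\begin{lemma}\label{lem:seth}
Let $\theta>1$ and $\beta$ be constants. Suppose that for all $K\ge d\ge3$ we can turn $\varphi$, in time $O(2^{\beta d\nu/K})$, into an instance of an enumeration problem, together with some vertex sets, such that
\begin{enumerate}[(i)]
\item $\varphi$ is satisfiable if and only if some solution meets all these sets; and
\item if $\varphi$ is unsatisfiable, then $N=O(2^{\nu/\theta})$.
\end{enumerate}
Then under SETH the problem cannot be solved in total time $N^\gamma n^{O(1)}$ for any $0\le\gamma<\theta$.
\end{lemma}
\begin{proof}
Run such an algorithm for as long as it may take under the bound in (ii). If it has not halted, then $\varphi$ is satisfiable. Otherwise decide by (i). This takes time $O(2^{(\gamma/\theta+\beta' d/K)\nu})$, where $\beta'$ is independent of $d$ and $K$. For each $d$, choose $K$ with $\beta'd/K\le(1-\gamma/\theta)/2$. This contradicts SETH with $\eta=(1-\gamma/\theta)/2$.
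\end{proof}

\section{Enumeration with polynomial delay}\label{sec:delay}

Let $\cP$ and $\cF$ be as in Theorem~\ref{thm:cw}. Let $p$ bound the clique-width of $\cP$, let $h\ge1$ bound the orders of the graphs in $\cF$, and put $\kappa=2p+1$. A \emph{forbidden set} is a set inducing a member of $\cF$ or, in the chordal case, a hole. We fix a nonempty (connected) $\cP$ set $X$ and look for the vertex required by Lemma~\ref{lem:map}.

\subsection{Local repairs}

Let $Y\subseteq X$. Two vertices of $Y$ have the same \emph{color} if they have the same neighbors in $X\setminus Y$. Let $x\in Y$, and let $S$ be a solution with $X\setminus S=\{x\}$. The \emph{repair} of $S$ is the subgraph $G'$ induced by
\[
Y\cup\{u\in S\setminus Y: N(u)\cap Y\in\mathcal A\},\qquad\text{where }\mathcal A=\{N(u)\cap Y:u\in X\setminus Y\}.
\]
By definition, $G'$ contains $X$, and $G'-x\in\cP$. Vertices of the same color have the same neighbors in $G'-Y$. A vertex of $Y$ with no neighbor in $X\setminus Y$ has none in $G'-Y$.

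\begin{lemma}\label{lem:mark}
For every $t$ there is a number $w(t)\ge1$, depending only on $t$ and $\kappa$, with the following property. If $Y$ has at most $\kappa$ colors, then any more than $w(t)$ vertices of $Y$ include a vertex $x$ such that, for every $S$, each forbidden set of $G'$ has more than $t$ vertices in $Y$.
\end{lemma}
\begin{proof}
Up to color-preserving isomorphism, $G[Y]$ has a bounded number of induced subgraphs on at most $t$ vertices. Mark the vertices of one copy of each. Let $w(t)$ bound the number of marked vertices, and let $x$ be unmarked. Suppose that $W$ is a forbidden set of $G'$ with $|W\cap Y|\le t$. Replacing $W\cap Y$ by its marked copy gives a set that induces an isomorphic graph and avoids $x$. This contradicts $G'-x\in\cP$.
\end{proof}

\begin{lemma}\label{lem:piece}
If $|X|>L\ge1$, then there is a set $Y\subseteq X$ with $L\le|Y|\le2L$ and at most $\kappa$ colors such that one of the following holds.
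\begin{enumerate}[(i)]
\item For some removable $x\in Y$, the repair of every $S$ is in $\cP$.
\item The number of nonremovable vertices of $Y$ is at most $h$ times the number of removable vertices of $Y$ that have no neighbor in $X\setminus Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the ordinary variation, apply Proposition~\ref{prop:cw} to $G[X]$ and take a lowest node with at least $L$ leaves below it. These leaves form $Y$, and (ii) holds trivially.

In the connected variation, fix $\rho\in X$. For $v\in X$, let $D(v)$ be the set of vertices $u\ne v$ such that every path from $\rho$ to $u$ in $G[X]$ visits $v$. These are the sets of proper descendants in a tree rooted at $\rho$, the dominator tree. A vertex other than $\rho$ is removable exactly when it is a leaf of this tree. Moreover, all neighbors in $X$ of vertices of $D(v)$ lie in $D(v)+v$.

Choose a lowest $v$ with $|D(v)|\ge L$, and let $U$ be its set of children. Give each $u\in U$ the weight $1+|D(u)|\le L$. Apply Proposition~\ref{prop:cw} to $G[U]$, and take a lowest node whose set $U'$ of leaves has weight at least $L$. Its weight is at most $2L$. Put $Y=\bigcup_{u\in U'}(D(u)+u)$. Vertices of $Y\setminus U'$ have no neighbors in $X\setminus Y$, and the neighbors of $U'$ in $X\setminus Y$ lie in $(U\setminus U')+v$. Hence $Y$ has at most $2p+1$ colors.

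Suppose that a leaf $x\in D(u)$ of the dominator tree, with $u\in U'$, has at least $h$ proper ancestors in $Y$. Every path from $x$ to $u$ in $G[X]$ visits all of them, so it has length at least $h$. In $G'$, the vertex $u$ is still the only neighbor of the set $D(u)$. Therefore every connected induced subgraph of $G'$ on at most $h$ vertices that contains $x$ lies in $D(u)+u$, and so does every hole through $x$. Since $D(u)+u\subseteq X$ and $G'-x\in\cP$, the repair has no forbidden set, and (i) holds.

Otherwise every leaf in $Y$ has fewer than $h$ proper ancestors in $Y$. Each nonremovable vertex of $Y$ is a proper ancestor of a leaf in $Y\setminus U'$, which gives (ii).
\end{proof}

\subsection{Holes}

A hole may have many vertices in $Y$, so Lemma~\ref{lem:mark} does not always exclude it. The next lemma handles such holes.

\begin{lemma}\label{lem:holes}
Let $G'-x$ be chordal, and let $B$ be a set of neighbors of $x$ of bounded size. In polynomial time we can list a family of chordal sets of $G'$ such that every chordal set $X\supseteq B+x$ for which $(N(x)\cap X)\setminus B$ is a clique lies in one of them.
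\end{lemma}
\begin{proof}
Guess a maximal clique $Q$ of $G'-x$ containing $(N(x)\cap X)\setminus B$, and delete $N(x)\setminus(B\cup Q)$. Consider each $b\in B$ together with each clique $C$ that is either $(N(x)\cap Q)\setminus(B\cup N[b])$ or a single vertex of $B\setminus N[b]$. There are at most $|B|^2$ such pairs. For each, take the subgraph induced by $(V(G')\setminus N[x])\cup\{b\}\cup C$, and add a new vertex $\alpha$ with neighborhood $C$. The resulting graph $H$ is chordal, because $\alpha$ is simplicial.

There is no path from $b$ to $\alpha$ in $H$ with all inner vertices in $X$. Indeed, a shortest one, with $\alpha$ replaced by $x$, would close a hole in $G'[X]$. Hence some minimal set separating $b$ from $\alpha$ in $H$ avoids $X$. Guess one for each pair $(b,C)$, and delete all of them. By Proposition~\ref{prop:chordal}, the total number of guesses is polynomial.

With the right guesses, $X$ survives. With any guesses, no hole survives. A surviving hole would pass through $x$ and two nonadjacent neighbors of $x$. One of these is some $b\in B$, and the other lies in a clique $C$ paired with $b$. The rest of the hole would connect $b$ to $C$ in $H$ while avoiding the deleted separator.
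\end{proof}

\subsection{Proof of Theorem~\ref{thm:cw}}

Put $t=(h+1)w(h)+2\kappa$ and $L=(h+1)w(t)+1$. Note that $t\ge h$. Given $S$ and $x$, we try every $Y\subseteq S+x$ with $x\in Y$ and $|Y|\le2L$, and every family $\mathcal A$ of subsets of $Y$, and form $G'$ as above. The candidates are $V(G')$ and, in the chordal case, the sets listed by Lemma~\ref{lem:holes} for $B=N(x)\cap Y$. Let $\mathcal R(S,x)$ consist of the candidates that are $\cP$ sets. It can be computed in polynomial time.

We verify the hypothesis of Lemma~\ref{lem:map}. If $|X|\le L$, take any removable $x$, with $Y=X$ and $\mathcal A=\emptyset$. Otherwise take $Y$ from Lemma~\ref{lem:piece}. In case (i) we are done, so assume (ii). Then $Y$ has at least $L/(h+1)>w(t)$ removable vertices. If $\cP$ is the class of $\cF$-free graphs, Lemma~\ref{lem:mark} gives a removable $x$ for which every repair is in $\cP$.

In the chordal case, call a vertex of $Y$ \emph{simple} if its neighbors in $X\setminus Y$ form a clique. Suppose first that more than $w(h)$ removable vertices are simple. By Lemma~\ref{lem:mark}, one of them, $x$, makes every repair $\cF$-free. Lemma~\ref{lem:holes} then lists a chordal subset of the repair that contains $X$, and this subset is a $\cP$ set.

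Suppose now that at most $w(h)$ removable vertices are simple. By (ii), at most $h\,w(h)$ vertices of $Y$ are nonremovable, so at most $(h+1)w(h)$ vertices of $Y$ are simple. Two nonsimple vertices of the same color are adjacent, since otherwise they would form a hole with two nonadjacent neighbors in $X\setminus Y$. Thus the nonsimple vertices are covered by $\kappa$ cliques, and a hole contains at most two vertices of each. Every forbidden set therefore has at most $t$ vertices in $Y$. Lemma~\ref{lem:mark} again gives a removable $x$ for which every repair is in $\cP$. \qed

\section{Lower bounds}\label{sec:lower}

\subsection{Hypergraphs of bounded rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We prove the upper bound for all $r\ge2$ by induction. Let $S$ be a solution, and let $x\notin S$ be such that $\{x\}$ is independent. The maximal independent subsets of $S+x$ that contain $x$ are the sets $I+x$, where $I$ is a maximal independent set of the hypergraph on $S$ with edges $e-x$ for $x\in e\subseteq S+x$. This hypergraph has rank at most $r-1$. Distinct sets $I+x$ extend to distinct solutions, so there are at most $N$ of them, and there is only one if $r=2$. Hence we can list and extend them all in time $N^{r-2}n^{O(1)}$. With these extensions as successors, all solutions are reachable, as in Lemma~\ref{lem:map}. The total time is $N^{r-1}n^{O(1)}$.

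For the lower bound, put $k=r-1$ and use the setting of Section~\ref{sec:sat}, with $k\lambda$ variables in each column. Let $q=2^\lambda$, and identify the assignments to a column with the polynomials of degree less than $k$ over $\FF_q$. Let $V_1,\dots,V_M$ be the row parts, and fix distinct $\xi_1,\dots,\xi_M\in\FF_q$. The vertex set is $V_1\cup\dots\cup V_M$. Each vertex gives a polynomial to each of its $d$ columns.

Call a vertex set $X$ \emph{admissible} if, for every column $c$, one of the following holds:
\begin{itemize}
\item the vertices of $X$ give $c$ at most one polynomial; or
\item for some $j$ with $X\cap V_j=\emptyset$, all polynomials that they give $c$ have the same value at $\xi_j$.
\end{itemize}
Subsets of admissible sets are admissible. We claim that every inadmissible set $X$ has an inadmissible subset of size at most $r$. Let both conditions fail at $c$, and take two vertices of $X$ that give $c$ distinct polynomials $f$ and $f'$. There are at most $k-1$ indices $j$ with $f(\xi_j)=f'(\xi_j)$. For each of them, $X$ contains a vertex that either lies in $V_j$ or gives $c$ a polynomial differing from $f$ at $\xi_j$. Take one such vertex for each $j$. The at most $2+(k-1)=r$ chosen vertices form an inadmissible set.

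Let the edges be the inadmissible sets of size at most $r$. They can be found in time $n^{r+O(1)}$, and the independent sets are exactly the admissible sets. An admissible set that meets every $V_j$ gives each column a single polynomial, and thus yields a satisfying assignment. Conversely, a satisfying assignment yields such a set, which extends to a solution.

If $\varphi$ is unsatisfiable, then for every solution $X$ the set $J=\{j:X\cap V_j\ne\emptyset\}$ is a proper subset of $[M]$. For each column $c$ there are then $j_c\notin J$ and $y_c\in\FF_q$ such that all polynomials given to $c$ by $X$ take the value $y_c$ at $\xi_{j_c}$. Consider all vertices of $\bigcup_{j\in J}V_j$ that satisfy this condition in each of their columns. They form an admissible superset of $X$, which must equal $X$. Therefore
\[
N\le2^M(Mq)^K=O(2^{\nu/k}),
\]
and Lemma~\ref{lem:seth} applies with $\theta=k=r-1$.
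\end{proof}

\subsection{Switches}

We first describe a kind of constraint that a finite set of forbidden induced subgraphs can express. Fix a finite list of graphs, called \emph{patterns}, whose vertex sets partition $[\sigma]$. A \emph{switch} on a graph $\Gamma$ assigns a set $U_i\subseteq V(\Gamma)$ to each $i\in[\sigma]$. A pattern $\pi$ together with its sets is a \emph{rule} of the switch. A set $X\subseteq V(\Gamma)$ \emph{violates} the rule if there are vertices $u_i\in X\cap U_i$ for $i\in V(\pi)$, not necessarily distinct, such that $u_iu_{i'}\in E(\Gamma)$ whenever $ii'\in E(\pi)$. Assigning empty sets disables a rule. Given $M$ switches and $J\subseteq[M]$, we say that $X$ is \emph{$J$-valid} if it violates no rule of a switch in $J$.

\begin{lemma}\label{lem:switch}
For every list of patterns there is a finite set $\cF$ of connected graphs with the following property. From a 4-colorable graph $\Gamma$ with $M$ switches we can build, in polynomial time, a graph $G$ on $V(\Gamma)\cup W$ with $|W|=O(M)$ such that, for either variation of the maximal induced $\cF$-free subgraphs problem on $G$,
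\begin{enumerate}[(i)]
\item for $X\subseteq V(\Gamma)$, the set $X\cup W$ lies in a solution if and only if $X$ is $[M]$-valid; and
\item $N\le O(n)+2^{\sigma M}N'$, where $N'$ is the largest number of maximal $J$-valid sets over all $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each switch $j$, add to $\Gamma$ a clique of \emph{selectors} $y_{j,1},\dots,y_{j,\sigma}$, and join $y_{j,i}$ to the set $U_i$ of that switch. Add a clique $Z=\{z_0,\dots,z_{\omega-1}\}$ with $\omega=2\sigma+6$. Join $z_0$ to all other vertices, and join $y_{j,i}$ to $z_1,\dots,z_i$. This is $G$. A clique not contained in $Z$ has at most $\sigma+1$ vertices in $Z$ and at most $\sigma+4$ outside it. Hence $Z$ is the only clique of size $\omega$.

Let $\cF$ consist of all graphs whose vertex set can be partitioned, for some pattern $\pi$, into the following three sets:
\begin{itemize}
\item a clique $Z'$ of size $\omega$;
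\item a clique $\{y_1,\dots,y_\sigma\}$, where $y_i$ has exactly $i+1$ neighbors in $Z'$; and
\item a set $\{u_i:i\in V(\pi)\}$ of not necessarily distinct vertices, where $u_i$ is adjacent to $y_i$ and to exactly one vertex of $Z'$, and $u_iu_{i'}$ is an edge whenever $ii'\in E(\pi)$.
\end{itemize}
These graphs are connected and have bounded order. In an induced copy of one of them in $G$ we must have $Z'=Z$. Counting neighbors in $Z$ then shows that the $y_i$ are the selectors of one switch, in order, and that the $u_i$ lie in $\Gamma$. Thus a vertex set of $G$ fails to be $\cF$-free exactly when it contains $Z$, all selectors of some switch, and a set violating a rule of that switch.

Sets containing $Z$ are connected, so (i) follows. A solution that misses some $z\in Z$ is the vertex set of $G-z$ or of a component of $G-z$, and there are at most $\omega n$ of these. Any other solution consists of $Z$, a set of selectors, and a maximal $J$-valid set, where $J$ is the set of switches whose selectors are all present. This gives (ii).
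\end{proof}

\subsection{Finitely many forbidden induced subgraphs}

We now build $\Gamma$ from $\varphi$. Its vertices are divided into \emph{parts}, and each part is tied to a direction in $\FF_q^3$. When a part is missed, the values in each column may spread along that direction, and $q^3$ possibilities collapse to $O(q^2)$. The rules that enforce this can fail if many parts are missed. In that event additional variables, called pads, become unconstrained and compensate for the loss.

\paragraph{Directions and tests.}
Let $M=4^e$ and $m=2^{e+1}$, where the constant $e$ is so large that $\binom Kd+10Km+K\le M$. Each column has $139\lambda$ variables, with $\lambda=m\mu$ for an integer $\mu$. Put $q=2^\lambda$. We read an assignment to a column as a \emph{point} of $\FF_q^3$ together with $m$ \emph{pads} in $\{0,1\}^{136\mu}$.

Fix distinct $\xi_1,\dots,\xi_M\in\FF_q$. A \emph{$j$-line} is a translate of the span of $(1,\xi_j,\xi_j^2)$. Two points are \emph{close} if they lie on a common $j$-line for some $j$. Any three of the vectors $(1,\xi_j,\xi_j^2)$ are linearly independent, which implies:
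\begin{equation}\label{eq:line}
\text{a point close to two distinct points of a $j$-line lies on that line.}
\end{equation}

Write each $j\in[M]$ as a pair $(j_1,j_2)\in\FF_2^e\times\FF_2^e$. Let $E(j)\in\{0,1\}^m$ list the inner products of $j_1$, and then of $j_2$, with all vectors of $\FF_2^e$. Distinct indices have words that differ in at least $m/4$ positions. The \emph{tests} are the following $3m$ subsets of $[M]$, regarded as different when their subscripts differ:
\[
D_{t,x}=\{j:j_t=x\}\quad(t\in[2],\ x\in\FF_2^e),\qquad
C_{i,\tau}=\{j:E(j)_i=\tau\}\quad(i\in[m],\ \tau\in\{0,1\}).
\]

\paragraph{The graph.}
Besides the row parts, $\Gamma$ has the following parts for each column $c$:
\begin{itemize}
\item a \emph{test part} $T(c,g,R)$ for each \emph{class} $g\in\mathbb Z_3$ and each test $R$, with one vertex for each point of $\FF_q^3$;
\item a \emph{pad part} $Q(c,i)$ for each $i\in[m]$, with one vertex for each string in $\{0,1\}^{136\mu}$; and
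\item a part consisting of a single vertex $w_c$.
\end{itemize}
The \emph{subjects} of class $g$ in column $c$ are the row vertices whose row contains $c$ and the test vertices of class $g+1$ in column $c$. Each subject has a point in column $c$. The edges are as follows.
\begin{itemize}
\item A vertex of $T(c,g,R)$ with point $b$ is adjacent to a subject of class $g$ in column $c$ with point $a$, unless $a=b$ or $a$ and $b$ lie on a common $j$-line with $j\notin R$.
\item A vertex of $Q(c,i)$ is adjacent to the row vertices that assign a different $i$th pad to column $c$.
\item The vertex $w_c$ is adjacent to all test vertices of column $c$.
\end{itemize}
The graph is 4-colorable: use one color for each class, give the pad vertices the color of class $0$, and use a fourth color for the rest. There are at most $M$ parts. List them, with repetitions, as $P_1,\dots,P_M$.

\paragraph{The switches.}
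A test part $T(c,g,R)$ is \emph{alarmed} in $X$ if $X$ contains an edge between it and a subject of class $g$. Each switch $j\in[M]$ has three \emph{direction rules}, one for each $g$. They forbid the following.
\begin{enumerate}[(R1)]
\item The set $X$ meets $P_j$ and, for some $c$, contains $w_c$ and meets all six parts $T(c,g',D_{t,j_t})$ with $g'\in\mathbb Z_3$ and $t\in[2]$, while $T(c,g,D_{1,j_1})$ and $T(c,g,D_{2,j_2})$ are both alarmed.
\end{enumerate}
The pattern is a star with six leaves, two of which carry a pendant vertex, plus an isolated vertex. The center ranges over all vertices $w_c$. Each leaf ranges over $\bigcup_cT(c,g',D_{t,j_t})$ for one pair $(g',t)$. The pendant vertices are attached to the leaves with $g'=g$, and range over the row vertices and the test vertices of class $g+1$. The isolated vertex ranges over $P_j$.

Assign distinct switches to the $Km$ pairs $(c,i)$. The switch of $(c,i)$ has ten more rules, which are disabled in unassigned switches. They forbid the following.
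\begin{enumerate}[(R1)]
\setcounter{enumi}{1}
\item For some $g,g'\in\mathbb Z_3$, both $T(c,g,C_{i,0})$ and $T(c,g',C_{i,1})$ are alarmed.
\item The set $X$ meets all six parts $T(c,g,C_{i,\tau})$ and contains an edge incident to $Q(c,i)$.
\end{enumerate}
Here (R2) consists of nine rules whose pattern is two disjoint edges, and (R3) is one rule whose pattern is an edge plus six isolated vertices. The thirteen patterns do not depend on $d$, $K$, or $\varphi$. Let $\cF$ be the set that Lemma~\ref{lem:switch} provides for them.

\paragraph{Valid sets.}
Let $X$ be $J$-valid. The pair $(c,i)$ is \emph{armed} if its switch is in $J$ and $X$ meets all six parts $T(c,g,C_{i,\tau})$. Column $c$ is \emph{good} if fewer than $m/4$ of the pairs $(c,i)$ are unarmed. An index $j$ is \emph{open} in column $c$ if $j\notin J$, or $X$ misses $P_j$, or $w_c\notin X$, or $X$ misses one of the six parts $T(c,g,D_{t,j_t})$.

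\begin{lemma}\label{lem:good}
In a good column $c$, the points of the row and test vertices of $X$ are all equal, or they all lie on one $j$-line for some $j$ that is open in $c$.
\end{lemma}
\begin{proof}
We consider only vertices of $X$, and only their points in column $c$. The definition of the edges gives the following.
\begin{itemize}
\item[($*$)] Suppose that $T(c,g,R)$ is not alarmed and contains a point $b$. Then every point $a$ of a subject of class $g$ is close to $b$. If $a$ and $b$ lie on a $j$-line with $j\in R$, then $a=b$.
\end{itemize}
By (R2), for each armed $(c,i)$ there is a $\tau_i$ such that none of the three parts $T(c,g,C_{i,\tau_i})$ is alarmed. Call these tests and parts \emph{quiet}. Two indices that lie in no quiet test have words agreeing in all armed positions, so they are equal. Hence there is an index $j^*$ such that every $j\ne j^*$ lies in a quiet test.

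Let $A_g$ be the nonempty set of points in the quiet parts of class $g$. The members of $A_{g+1}$ are points of subjects of class $g$, so points from different sets $A_g$ are close. If $A_g=\{b\}$, then by ($*$) all subjects of class $g$ have their points on the $j^*$-line through $b$.

We show that $A_0\cup A_1\cup A_2$ lies on a $j^*$-line $\ell$. Suppose first that $A_g=\{b\}$ for some $g$, and let $\ell$ be the $j^*$-line through $b$. Then $A_{g+1}\subseteq\ell$. If $A_{g+1}=\{b\}$, then $A_{g+2}\subseteq\ell$ for the same reason; otherwise $A_{g+2}\subseteq\ell$ by \eqref{eq:line}. Suppose next that no $A_g$ is a singleton. Distinct points of $A_0$ and $A_1$ span a $j$-line $\ell$. By \eqref{eq:line} we get $A_2\subseteq\ell$, and then $A_0,A_1\subseteq\ell$. If $j\ne j^*$, then ($*$), applied to a quiet test containing $j$, would make $A_1$ a singleton. So $j=j^*$.

It follows that for each $g$ all subjects of class $g$ have their points on $\ell$: we have seen this when $A_g$ is a singleton, and otherwise it follows from \eqref{eq:line}. Every row or test vertex with a point in column $c$ is a subject of some class. If $j^*$ is open, we are done.

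Otherwise, by (R1), for each $g$ one of the two parts $T(c,g,D_{t,j^*_t})$ is not alarmed, and it contains a point $b_g$. Its test contains $j^*$, so by ($*$) all subjects of class $g$ have the point $b_g$. In particular $b_{g+1}=b_g$, and all points are equal.
\end{proof}

\begin{lemma}\label{lem:sound}
The formula $\varphi$ is satisfiable if and only if some $[M]$-valid set meets every part.
\end{lemma}
\begin{proof}
Given a satisfying assignment, take all vertices $w_c$ and, from every other part, the vertex that agrees with the assignment. No part is alarmed and no pad vertex has a neighbor in this set, so it is $[M]$-valid.

Conversely, let $X$ be $[M]$-valid and meet every part. All pairs are armed and no index is open. The row vertices of $X$ agree on points by Lemma~\ref{lem:good}, and on pads by (R3). Hence they define a satisfying assignment.
\end{proof}

\begin{lemma}\label{lem:count}
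If $\varphi$ is unsatisfiable, then for every $J$ there are $O(q^{138K})$ maximal $J$-valid sets.
\end{lemma}
\begin{proof}
Let $X$ be a maximal $J$-valid set. By Lemma~\ref{lem:sound}, either $J\ne[M]$ or $X$ misses a part. In both cases some index is open in every column.

Fix the parts that $X$ meets and the test parts that are alarmed; there are $O(1)$ choices. They determine which pairs are armed, which indices are open, and whether (R1) or (R2) is violated. By maximality, a vertex of a part met by $X$ belongs to $X$ if and only if adding it alarms no new part and creates no edge at the pad part of an armed pair. In particular, the row vertices of $X$ are determined by its test and pad vertices. It suffices to show that the test and pad vertices of each column $c$ can be chosen in $O(q^{138})$ ways.

\emph{Pads.} Suppose that $X$ meets $Q(c,i)$. If $(c,i)$ is unarmed, then $X$ contains the whole part. If it is armed, then $X$ contains the pads that agree with all its row vertices, which is either the whole part or a single vertex. This gives $O(q^{136})$ choices in any column. In a column that is not good, at most $3m/4$ pairs are armed, and there are $O(q^{102})$ choices.

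\emph{Tests in a good column.} By Lemma~\ref{lem:good}, all points lie on a $j$-line $\ell$ with $j$ open in $c$; if they are all equal, we use any open index. Add to $X$ all vertices with points on $\ell$ from the test parts of column $c$ that $X$ meets. Afterwards, a part $T(c,g,R)$ can be alarmed only if $j\in R$. Since $C_{i,0}$ and $C_{i,1}$ are disjoint, (R2) is not violated. A violation of (R1) in column $c$ could only be for the index $j$, which is open. Nothing else is affected, so the enlarged set is $J$-valid and equals $X$. Thus $\ell$ determines the test vertices. There are $Mq^2$ choices for $\ell$, and $O(q^{2+136})$ choices for the column.

\emph{Tests in any other column.} If $X$ meets $T(c,g,R)$, then its points in this part form the set $\Phi_g\cap\Psi_{g,R}$, defined as follows. The set $\Phi_g$ consists of the points at which a test vertex of class $g$ has no neighbor of $X$ in an unalarmed part of class $g-1$. It does not depend on $R$. The set $\Psi_{g,R}$ is $\FF_q^3$ if the part is alarmed. Otherwise it consists of the points at which a vertex of the part is adjacent to no subject of class $g$ in $X$.

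Apart from the alarmed case, each of these sets has the form
\[
\{b:\text{for all }a\in A,\ b=a\text{ or }b\text{ and }a\text{ lie on a $j$-line with }j\notin R(a)\}
\]
for a set $A$ of points and sets $R(a)\subseteq[M]$. For $\Psi_{g,R}$, the set $A$ is independent of $R$, and $R(a)=R$ for all $a$. There are three cases.
\begin{itemize}
\item If $|A|\le1$, then the set is determined by $A$ and $O(1)$ bits.
\item If $A$ contains two points that are not close, then at most $M^2$ points are close to both. The set is determined by those two points and $O(1)$ bits.
\item Otherwise, by \eqref{eq:line}, both $A$ and the set lie on the $j$-line $\ell$ through two points of $A$. Each $a\in A$ with $j\in R(a)$ forces $b=a$, and the others impose nothing further. So the set is $\ell$, a single point, or empty. For $\Psi_{g,R}$ it is $\ell$ or empty, because $|A|\ge2$.
\end{itemize}
Consequently there are $O(q^6)$ choices for $\Phi_g$, and $O(q^6)$ choices for the whole tuple $(\Psi_{g,R})_R$. The three classes give $O(q^{36})$ choices, and the column has $O(q^{36+102})$ choices.
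\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Lemma~\ref{lem:switch} to $\Gamma$ and its switches. The resulting graph $G$ has $n=O(2^{d\nu/K})$ vertices. It is built in time $O(2^{\beta d\nu/K})$ for an absolute constant $\beta$. By Lemmas~\ref{lem:switch}(i) and~\ref{lem:sound}, the formula is satisfiable if and only if some solution contains every vertex of $W$ and meets every part. If it is unsatisfiable, then Lemmas~\ref{lem:switch}(ii) and~\ref{lem:count} give
\[
N=O(n+q^{138K})=O(2^{138\nu/139}),
\]
provided that $K\ge2d$. For smaller $K$ we may use the instance built for $K=2d$. Lemma~\ref{lem:seth} now applies to both variations with $\theta=139/138>1.007$.
\end{proof}

\appendix
\section{Appendix: Summary of results}

The first five lines of the table form the second list of~\cite[Theorem 1.1]{cao}, and concern both variations. Lower bounds assume SETH.

\begin{center}\small
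\begin{tabular}{lll}
\toprule
Class & Previously & This paper\\
\midrule
block & incremental polynomial & polynomial delay\\
3-leaf power, basic 4-leaf power & incremental polynomial & polynomial delay\\
$\cF$-free, $\cF$ finite & incremental polynomial & no polynomial delay for some $\cF$\\
unit interval & polynomial delay~\cite{proximity} & ---\\
wheel-free & incremental polynomial & remains open\\
\midrule
hypergraphs of rank $r\ge3$ & exponent at least $\lfloor r/2\rfloor$~\cite{mary} & exponent exactly $r-1$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
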